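# Structure of Bent Functions over the Finite Fields of Large Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every bent function mapping $\mathrm{GF}(p^n)$ to $\mathrm{GF}(p)$ is shown to be piecewise algebraic when $p$ is large compared with $n$. Outside an arbitrarily small fraction of its points, the graph splits into dense subsets of varieties whose degree is bounded independently of $p$ and whose dimension is at least $n/2$. This bound on the dimension is sharp, and the pieces of dimension $n/2$ are flats. For even $n$, the number of bent functions having no piece of larger dimension is $p^{\Theta(p^{n/2})}$. The proof rests on a decomposition of arbitrary point sets over prime fields, which also applies to Reed–Muller codes.

## 1 Introduction

Bent functions link coding theory, sequence design, cryptography and finite geometry. Their $p$-ary version is due to Kumar, Scholtz and Welch [1]. Many constructions have been found since, but little is known about what an arbitrary bent function looks like. Helleseth and Kholosha [2] regard a complete classification as out of reach.

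Let $p$ be an odd prime, $\omega=e^{2\pi i/p}$, and let $\mathrm{Tr}_n$ be the absolute trace of $\mathrm{GF}(p^n)$. A function $f$ from $\mathrm{GF}(p^n)$ to $\mathrm{GF}(p)$ is *bent* if its *Walsh coefficients*

$$S_f(b)=\sum_{x\in \mathrm{GF}(p^n)}\omega^{f(x)-\mathrm{Tr}_n(bx)}$$

all have absolute value $p^{n/2}$. We fix a basis of $\mathrm{GF}(p^n)$ and view the *graph* $\Gamma_f=\{(x,f(x))\}$ as a subset of $\mathrm{GF}(p)^{n+1}$.

Two kinds of examples are familiar. Functions in the Maiorana–McFarland and partial spread classes are glued together from affine functions on flats of dimension $n/2$. Others are given by one algebraic formula of small degree. Quadratic functions are of this kind, and so is the binomial $f(x)=\mathrm{Tr}_4\big(x^{p^3+p^2-p+1}+x^2\big)$ of [2]. Its graph satisfies

$$x^{1+p+p^2+p^3}\big(f(x)-\mathrm{Tr}_4(x^2)\big)=\mathrm{Tr}_4\big(x^{2(1+p^2+p^3)}\big),$$

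an equation of degree six in the coordinates, for every $p$.

Results valid for all bent functions are scarce. For $n=1$ they are quadratic, by Gluck, Hiramine, and Rónyai and Szőnyi [3–5]. For general $n$, Hou [6] bounded the algebraic degree, and Potapov [7] found the minimum distance between bent functions in even dimension. Carlet and Guillot [8] described binary bent functions by congruences with integer combinations of $n/2$-dimensional subspaces, in which arbitrary cancellation is allowed. The order of the logarithm of the number of bent functions is unknown (see [9] for odd characteristic).

Here we prove that, for fixed $n$ and large $p$, every bent function lies between the two kinds above (Theorem 1). Almost all of its graph is a disjoint union of dense subsets of varieties of bounded degree and dimension between $n/2$ and $n$. Those of dimension $n/2$ are almost complete flats. For even $n$ we then find the order of the logarithm of the number of bent functions that have only pieces of dimension $n/2$ (Theorem 2). For all bent functions we obtain the same order when their graphs are to be located only up to a set of size $O(p^n)$ and a small error (Corollary 2). The constants are effective but large, so nothing follows for fixed $p$ and growing $n$. The total number of bent functions is not determined.

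The proof uses the finite degree Zariski closure studied by Nie and Wang [10], Hilbert function estimates in the style of Chardin and Philippon [11, 12], and the method of Stöhr and Voloch [13]. Bentness enters only through the vanishing of power sums over the graph, which says that the indicator of the graph is a Reed–Muller codeword. Earlier structure theorems for such words, for instance [14], treat weights close to the minimum. Here the weight is $p^n$, while the minimum is of order $p^{\lceil n/2\rceil}$.

## 2 Preliminary Results

This section does not involve bent functions. Let $K$ be the algebraic closure of $\mathrm{GF}(p)$. Polynomials have coefficients in $K$, and $Z(V)$ is the zero set of a set $V$ of polynomials. A *variety* is an irreducible closed subset of $K^N$. A point or flat is *rational* if it is defined over $\mathrm{GF}(p)$. For $A\subseteq K^N$, let $h_A(D)$ be the dimension of the space of functions on $A$ given by polynomials of degree at most $D$.

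We use the following known facts about a variety $X$ of dimension $k$ and degree $\delta$.

**(A)** (Bézout's inequality, see [15].) The components of the intersection of $X$ with hypersurfaces of degrees $D_1,\dots,D_s$ have total degree at most $\delta D_1\cdots D_s$. Also, $X$ is the zero set of polynomials of degree at most $\delta$. If $X$ is a curve, a polynomial of degree $D$ that vanishes on $X$ to order greater than $D\delta$ at a smooth point vanishes on all of $X$.

**(B)** ([16, Theorem 2.1].) $X$ has at most $\delta p^k$ rational points. Hence a polynomial of degree at most $D$ that does not vanish on $X$ has at most $D\delta p^{k-1}$ rational zeros on $X$.

**(C)** (Chardin [11].) $h_X(D)\le\delta\binom{D+k}{k}$. In particular, for $E\ge1$,

$$h_X(ND+E)\le\Big(1+\frac{ND}{E}\Big)^N\,\delta\binom{E+k}{k}.\tag{1}$$

A space $V$ of polynomials vanishing on $X$ is called *simple along $X$* if the gradients of its members have rank $N-k$ at some point of $X$. Near such a point, $Z(V)$ is smooth and coincides with $X$.

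The first proposition is the classical Bezoutian argument (cf. [17]).

**Proposition 1.** *Let $I\subset K[x_1,\dots,x_N]$ be an ideal generated in degree at most $D$, and let $z$ be an isolated zero of $I$. Every element of the local ring $B$ of $K[x]/I$ at $z$ is represented by a polynomial of degree at most $ND$ whose image in the local ring at every other zero of $I$ is zero.*

*Proof.* The point $z$ is still an isolated zero of $N$ general linear combinations $P_1,\dots,P_N$ of the generators. The claim for the smaller ideal implies the claim for $I$, so assume $I=(P_1,\dots,P_N)$. Write $P_i(x)-P_i(y)=\sum_jQ_{ij}(x,y)(x_j-y_j)$ with $\deg Q_{ij}<D$, and put $\Delta=\det(Q_{ij})$. By Cramer's rule, $(R(x)-R(y))\Delta$ lies in the ideal generated by the $P_i(x)$ and $P_i(y)$, for every polynomial $R$.

For $\lambda\in B^*=\mathrm{Hom}_K(B,K)$, let $\Delta_\lambda(x)$ be the result of applying $\lambda$ to $\Delta$ in the variables $y$. Then $\deg\Delta_\lambda\le ND$ and $R\Delta_\lambda\equiv\Delta_{R\lambda}\pmod I$. A power of the maximal ideal of $z$ kills $\lambda$, so $\Delta_\lambda$ is zero in all the other local rings.

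The map $\lambda\mapsto\Delta_\lambda$ from $B^*$ to $B$ is $B$-linear. Every nonzero submodule of $B^*$ contains evaluation at $z$. Its image $\Delta(x,z)$ generates the socle of the complete intersection $B$, by Wiebe's theorem [18, Section 2.3], and so is nonzero. The map is therefore injective, and hence bijective. □

The next bound is a version of the Chardin–Philippon estimate [12] that allows components of different dimensions.

**Proposition 2.** *Let $V_0$ be a space of polynomials of degree at most $D$, where $D\geq 1$, and let $\mathcal X$ be a set of components of $Z(V_0)$. Let $V\supseteq V_0$ be a subspace of the polynomials of degree at most $ND+E$, where $E\ge0$, that vanishes on every $X\in\mathcal X$. Put $\mu(X)=1$ if $V$ is simple along $X$ and $\mu(X)=2$ otherwise. Then*

$$\operatorname{codim}V\ge\sum_{X\in\mathcal X}\mu(X)\,\deg X\,\binom{E+\dim X}{\dim X}.$$

*Proof.* Take general linear forms $\ell_1,\dots,\ell_N$ and general constants $c_{ji}\in K$. For each tuple $\alpha=(\alpha_1,\dots,\alpha_k)$ of nonnegative integers with $0\le k\le N$ and sum at most $E$, define

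$$F_\alpha=\{\ell_j=c_{j\alpha_j}\text{ for }j\le k\},\qquad \Pi_\alpha=\prod_{j\le k}\ \prod_{0\le i<\alpha_j}(\ell_j-c_{ji}).$$

Let $I_\alpha$ be generated by $V_0$ and the equations of $F_\alpha$. The flat $F_\alpha$ meets each $k$-dimensional $X\in\mathcal X$ in $\deg X$ points, none on another component of $Z(V_0)$. These are isolated zeros of $I_\alpha$.

For each such point $z$, attach to $\alpha$ the functional $Q\mapsto Q(z)$. If $\mu(X)=2$, the gradients of $V$ at $z$ have a common kernel of dimension greater than $k$. It contains a nonzero vector $\nu$ parallel to $F_\alpha$, and we also attach $Q\mapsto\nu\cdot\nabla Q(z)$. These functionals kill $V$ and factor through the local ring of $K[x]/I_\alpha$ at $z$. Their total number is the claimed bound, so it suffices to prove that they are independent.

Say that $\beta$ precedes $\alpha$ if $\alpha$ is a proper initial segment of $\beta$, or if $\beta_j<\alpha_j$ at the first position where they differ. This is a total order. Let $\lambda$ be attached to $\alpha$ at $z$. As $\Pi_\alpha$ is a nonzero constant modulo $I_\alpha$, Proposition 1 gives a polynomial $R$ of degree at most $ND$, locally zero at all other zeros of $I_\alpha$, such that $\lambda(\Pi_\alpha R)=1$ and the other functionals attached to $\alpha$ kill $\Pi_\alpha R$.

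The functionals attached to any preceding $\beta$ also kill $\Pi_\alpha R$. In the first case this is because $I_\alpha\subseteq I_\beta$ and their points differ from $z$. In the second case it is because $\Pi_\alpha\in I_\beta$. Since $\deg\Pi_\alpha R\le ND+E$, this triangular system proves independence. □

**Corollary 1.** *Let $X$ be a component of the zero set of polynomials of degree at most $D$, where $D\ge1$. The space of all polynomials of degree at most $3N^2D$ vanishing on $X$ is simple along $X$. If $X$ is a curve, its geometric genus $g$ is at most $ND\deg X$.*

*Proof.* Apply Proposition 2 to $\mathcal X=\{X\}$ and to all polynomials of degree at most $ND+E$ vanishing on $X$. For $E=2N^2D$ the first factor in (1) is less than 2, so $\mu(X)=1$. For a curve of degree $\delta$ and large $E$, Proposition 2 and the Riemann–Roch theorem give $\delta(E+1)\le h_X(ND+E)\le\delta(ND+E)+1-g$. □

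The next two propositions need a prime field, as the Hermitian curve shows. The degree of $X$ may be much larger than $p$.

**Proposition 3.** *Let $X$ be a curve of degree $\delta$ that is a component of the zero set $Z$ of polynomials of degree at most $D$. Let $e,D\ge1$ be integers with $p>2e^{N+2}D$. Then either $\delta\le e^N$, or $X$ has at most $(2p/e+3e^2ND)\,\delta$ rational points.*

*Proof.* Let $L$ be the function field of $X$. Some coordinate $t$ has $dt\ne0$, and the constants of $d/dt$ form the field $L^p$. Call the other coordinates $y_2,\dots,y_N$.

First suppose that for every $j$ there is a nonzero $Q_j\in L^p[T,Y]$ of degree at most $e$ with $Q_j(t,y_j)=0$. Take $Q_j$ of least degree. Since $t$ has degree $p>e$ over $L^p$, the polynomial $Q_j$ involves $Y$. By minimality, $(\partial Q_j/\partial Y)(t,y_j)\ne0$.

Choose a general point $z\in X$. It is smooth, lies on no other component of $Z$, and has $u=t-t(z)$ as a local parameter. The coefficients of the $Q_j$ are regular at $z$, and the partial derivatives above are nonzero there. Let $Q_j^z$ be obtained by evaluating the coefficients at $z$. They are $p$-th powers, so $Q_j^z(t,y_j)\equiv0\pmod{u^p}$.

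The $N-1$ equations $Q_j^z=0$ define a set that is a smooth curve near $z$. Its component $X'$ through $z$ has degree at most $e^{N-1}$. By Hensel's lemma, the branches of $X'$ and $X$ at $z$ agree modulo $u^p$. Each equation of $Z$ thus vanishes on $X'$ to order at least $p>De^{N-1}$ at $z$. By (A), $X'\subseteq Z$. Hence $X'=X$ and $\delta\le e^N$.

Otherwise there is a coordinate $y$ such that the monomials $t^iy^j$ with $i+j\le e$ are independent over $L^p$. Arrange them in a vector $\phi$ of length $r+1$, where $r=e(e+3)/2\le2e^2<p$. By the Wronskian criterion, the derivatives $\phi,\phi',\dots,\phi^{(r)}$ with respect to $t$ are independent over $L$. Following [13], put

$$W_t(\phi)=\det\big(\phi^p,\phi,\phi',\dots,\phi^{(r-1)}\big),$$

where the $p$-th power is taken in each entry. If this were zero, we would have $\phi^p=\sum_{i\le s}a_i\phi^{(i)}$ with $s<r$ and $a_s\ne0$. Differentiating would give a dependence among $\phi,\dots,\phi^{(s+1)}$. So $W_t(\phi)\ne0$.

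Let $H$ be the pole divisor of a general linear form. It has degree $\delta$. At a place $P$ with local parameter $u$, the vector $\psi=u^{eH_P}\phi$ is regular, and

$$W_u(\psi)=u^{(p+r)eH_P}\,(dt/du)^{r(r-1)/2}\,W_t(\phi).$$

The orders of these functions at their places are therefore nonnegative and sum to $(p+r)e\delta+r(r-1)(g-1)$.

If $P$ lies over a rational point $z\in X$, then $\psi=\phi$. Expanding in powers of $u$, we have

$$\phi^p\equiv\phi(z)\equiv\sum_{i<r}\frac{(-u)^i}{i!}\,\frac{d^i\phi}{du^i}\pmod{u^r}.$$

So the order at $P$ is at least $r$. The number of rational points is thus at most $(pe/r+e)\delta+rg$, and Corollary 1 completes the proof. □

**Proposition 4.** *For every $N$ and $0<\gamma\le1$ there are $C$ and $\eta>0$ with the following property. Let $X$ be a component of the zero set of polynomials of degree at most $D$, where $1\le D\le\eta p$. If $X$ has at least $\gamma\,\deg X\cdot p^{\dim X}$ rational points, then $\deg X\le C$.*

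*Proof.* Let $X$ have dimension $k$ and degree $\delta$. We may assume $0<k<N$. We take $\eta$ small in terms of $N$ and $\gamma$, which also makes $p\geq1/\eta$ large.

Let $Z$ be the zero set of all polynomials of degree at most $D'=3N^2D$ that vanish on $X$. By Corollary 1, some Jacobian minor of order $N-k$ of these polynomials does not vanish on $X$. Let $U$ be the set of rational points of $X$ where it is nonzero. By (B), $|U|\ge\gamma\delta p^k/2$. Near each point of $U$, the set $Z$ is smooth and equals $X$.

Let $\Lambda$ consist of $k-1$ independent, uniformly random linear forms over $\mathrm{GF}(p)$. For $z\in U$, they are linearly independent on the tangent space at $z$ with probability at least $1-N/p\geq 3/4$. In that case $Z\cap\Lambda^{-1}(\Lambda z)$ has a unique component $Y(z,\Lambda)$ through $z$. It is a curve in $X$, smooth at $z$.

Call such a curve $Y$ *rich* if $|Y\cap U|>\gamma p\deg Y/8$. By Proposition 3 with $e=\lceil32/\gamma\rceil$, rich curves have degree at most $e^N$. For fixed $\Lambda$, the curves in one fibre have total degree at most $\delta$. So those that are not rich contain at most $\gamma\delta p^k/8\le|U|/4$ points of $U$ in all. Hence there is $z\in U$ for which $Y(z,\Lambda)$ is defined and rich with probability at least $1/2$.

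Fix this $z$, and let $T$ be the set of points of $U\setminus\{z\}$ on its rich curves. Any rational $z'\ne z$ satisfies $\Lambda z'=\Lambda z$ with probability $p^{1-k}$. Thus $|T|p^{1-k}\ge\frac12(\gamma p/8-1)$, which gives

$$|T|\ge\gamma p^k/32 .$$

Choose $s$, depending only on $N$ and $\gamma$, such that

$$\binom{s+k+1}{k+1}>\binom{se^N+k}{k}.$$

For each choice of $k+1$ coordinates, there is then a nonzero polynomial of degree at most $s$ in these coordinates whose restriction to $X$ vanishes to order greater than $se^N$ at $z$. By (A), it vanishes on all the rich curves $Y(z,\Lambda)$, and so on $T$.

The common zero set of these polynomials has dimension at most $k$ and total degree at most $C=s^{2^N}$. One of its components $X'$ contains at least $\gamma p^k\deg X'/(32C)$ points of $T$. For small $\eta$, (B) shows that $\dim X'=k$ and that every equation of $Z$ vanishes on $X'$. As $X'$ meets $U$, we get $X'=X$. So $\delta\le C$. □

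**Proposition 5.** *Let $X$ have degree at most $C$, and let $V$ be a space of polynomials of degree at most $D$ that is simple along $X$. Some polynomial of degree at most $ND+(N+1)C^N$ vanishes on $Z(V)\setminus X$ but not on $X$.*

*Proof.* Let $k=\dim X$ and $c=N-k$. If $c=0$, take the constant 1. Otherwise choose general linear coordinates $t_1,\dots,t_k,y_1,\dots,y_c$ over $K$. By separable Noether normalization, the projection of $X$ to the coordinates $(t,y_j)$ is a hypersurface $R_j(t,y_j)=0$ of degree $d_j\le C$, where $R_j$ contains the term $y_j^{d_j}$ and is separable over $K(t)$.

The ring $K[t,y]/(R_1,\dots,R_c)$ is free over $K[t]$ and generically étale, so it is reduced. By (A), some polynomial $u$ of degree at most $C^N$ vanishes on all the other components of $Z(R_1,\dots,R_c)$ but not on $X$.

Take $P_1,\dots,P_c\in V$ whose gradients are independent at a general point of $X$. Then $uP_i\in(R_1,\dots,R_c)$. Division by the $R_j$ does not raise the total degree, so

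$$uP_i=\sum_ja_{ij}R_j,\qquad\deg a_{ij}\le D+C^N .$$

Put $G=u\det(a_{ij})$. On $X$ we have $u\nabla P_i=\sum_ja_{ij}\nabla R_j$, so $G$ does not vanish on $X$. At a point of $Z(V)\setminus X$, either $u=0$ or the nonzero vector $(R_j)$ is in the kernel of $(a_{ij})$. In both cases $G=0$. □

We can now decompose an arbitrary set of rational points into algebraic pieces that are separated from one another by polynomials of small degree.

**Proposition 6.** *For every $N$ and $0<\varepsilon<1$ there is $C$ such that the following holds for all primes $p>C$ and all $S\subseteq \mathrm{GF}(p)^N$. There are varieties $X_i$ of degree at most $C$ and polynomials $G_i$ of degree at most $\varepsilon p$ for which the sets $S_i=\{z\in S\mid G_i(z)\ne0\}$ are pairwise disjoint and satisfy*

$$S_i\subseteq X_i,\qquad|S_i|\ge p^{\dim X_i}/C,\qquad\sum_i|S_i|\ge(1-\varepsilon)|S| .$$

*Proof.* Put $\sigma=\varepsilon/(N+6)$ and $J=(N+2)\lceil N/\sigma\rceil$. We choose $\varepsilon=\eta_0>\eta_1>\dots>\eta_J>0$, independent of $p$, and write

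$$D_j=\lfloor\eta_jp\rfloor,\qquad E_j=D_j-ND_{j+1},\qquad\gamma_j=\frac{(\eta_j/2)^N}{2\,N!}.$$

Given $\eta_j$, take $\eta_{j+1}$ so small that Proposition 4 holds with $\gamma_j$, $\eta_{j+1}$ and some constant $C_j$, and that for all large $p$,

$$E_j\ge\frac{\eta_jp}{2},\qquad\Big(1+\frac{ND_{j+1}}{E_j}\Big)^N\le1+\sigma\gamma_j,\qquad(N+1)^2D_{j+1}\le\sigma\gamma_jp .\tag{2}$$

Assume that $p$ is large in terms of all these constants. For a variety $X$ of dimension $k$, put $a_j(X)=\deg X\binom{E_j+k}{k}$. By (1) and (2),

$$a_j(X)\ge2\gamma_j\,\deg X\cdot p^k,\qquad h_X(D_j)\le(1+\sigma\gamma_j)\,a_j(X).\tag{3}$$

Let $V_j$ be the space of polynomials of degree at most $D_j$ vanishing on $S$, and let $Z_j=Z(V_j)$. Thus $S\subseteq Z_0\subseteq\dots\subseteq Z_J$. Let $\mathcal X_j$ be the set of components of $Z_{j+1}$ that are contained in $Z_j$. Proposition 2 gives

$$\sum_{X\in\mathcal X_j}a_j(X)\le h_S(D_j)\le|S| .\tag{4}$$

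For $z\in S$, the local dimension of $Z_j$ at $z$ is nondecreasing in $j$, so it changes at most $N$ times. If it is the same for $j$ and $j+1$, a component of $Z_j$ of largest dimension through $z$ belongs to $\mathcal X_j$.

Split the $J$ steps into blocks of $N+2$. For some block, running from $Z_b$ to $Z_{b+N+2}$, the local dimension changes at no more than $\sigma|S|$ points of $S$. Therefore:

- All but $\sigma|S|$ points of $S$ lie on a variety belonging to each of $\mathcal X_b,\dots,\mathcal X_{b+N+1}$.
- Every point of $S$ lies on a member of at least one of the $N+1$ families $\mathcal X_{b+1},\dots,\mathcal X_{b+N+1}$.

Call $X\in\mathcal X_b$ *dense* if $|S\cap X|\ge a_b(X)/2$, and *sparse* otherwise. By (3) and Proposition 4, dense varieties have degree at most $C_b$. The function $h_A$ is subadditive in $A$ and at most $|A|$. So (3) and (4) give

$$\sum_{X\in\mathcal X_b}a_b(X)\le h_S(D_b)\le\sigma|S|+\frac12\sum_{\text{sparse}}a_b(X)+(1+\sigma)\sum_{\text{dense}}a_b(X).$$

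Hence $\frac12\sum_{\text{sparse}}a_b(X)\le2\sigma|S|$, and the sparse varieties contain at most $2\sigma|S|$ points of $S$.

For $b<j\le b+N+1$, let $W_j\supseteq V_{j+1}$ be the space of polynomials of degree at most $D_j$ vanishing on all members of $\mathcal X_j$. By (3), its codimension is at most $(1+\sigma\gamma_j)\sum_{\mathcal X_j}a_j(X)$. By Proposition 2 and (4), the sum of $a_j(X)$ over the members along which $W_j$ is not simple is at most $\sigma\gamma_j|S|$. By (3) and (B), these members contain at most $\sigma|S|$ rational points.

Retain the dense varieties that belong to all of $\mathcal X_b,\dots,\mathcal X_{b+N+1}$ and along which all the $W_j$ are simple. They cover all but $(N+4)\sigma|S|$ points of $S$.

For a retained $X$, let $G_X$ be the product of the polynomials given by Proposition 5 for the $N+1$ spaces $W_j$. For large $p$, its degree is at most $(N+1)^2D_{b+1}\le\sigma\gamma_bp\le\varepsilon p$. It does not vanish on $X$. It vanishes on $X'\setminus X$, and hence on $X'$, for every $X'\ne X$ in $\mathcal X_{b+1},\dots,\mathcal X_{b+N+1}$. So the sets $S_X=\{z\in S\mid G_X(z)\ne0\}$ satisfy $S_X\subseteq X$ and are pairwise disjoint.

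Finally, by (B) and (3), $G_X$ has at most $\sigma\gamma_b\deg X\cdot p^{\dim X}\le\sigma|S\cap X|$ rational zeros on $X$. Thus $|S_X|\ge\gamma_bp^{\dim X}/2$ and $|(S\cap X)\setminus S_X|\le2\sigma|S_X|$. In total, at most $(N+6)\sigma|S|=\varepsilon|S|$ points are left out. □

**Proposition 7.** *Let $n\ge1$, and let $w:\mathrm{GF}(p)^N\to K$ satisfy*

$$\sum_zw(z)P(z)=0\quad\text{whenever }\deg P<n(p-1)/2 .\tag{5}$$

*Decompose the support $S$ of $w$ by Proposition 6, with $\varepsilon\le1/10$ and $p$ large in terms of $N$ and $\varepsilon$. Then $\dim X_i\ge n/2$ for all $i$. If equality holds, then $X_i$ is a rational flat, $wG_i$ agrees on its rational points with a polynomial of degree at most $\varepsilon p$, and $|S_i|\ge(1-\varepsilon)p^{n/2}$.*

*Proof.* Write $X=X_i$, $G=G_i$ and $k=\dim X$. Say that a polynomial *isolates* $z\in S$ if $z$ is the only point of $S$ where it is nonzero. By (5), such a polynomial has degree at least $n(p-1)/2$.

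Given fewer than $p$ varieties of positive dimension, some rational hyperplane through $z$ contains none of them. This holds because fewer than $p$ proper subspaces cannot cover a vector space over $\mathrm{GF}(p)$. On rational points, the indicator of a rational hyperplane $\ell=0$ is $1-\ell^{p-1}$.

Take $z\in S_i$. Choose successively $k$ rational hyperplanes through $z$ that cut $X$ down to a finite set, which has at most $C$ points. Multiply $G$ by their indicators and by at most $C$ linear factors that remove the points other than $z$. This isolates $z$ in degree at most $\varepsilon p+k(p-1)+C$. Since $2k$ is an integer, $k\ge n/2$.

Now let $k=n/2$ and suppose that $X$ is not a flat. By (A), Corollary 1 and (B), we can take $z\in S_i$ to be a smooth point of $X$. Let $T$ be the tangent flat at $z$. Then $\dim(X\cap T)<k$. Choose $k-1$ rational hyperplanes through $z$ that cut $X$ to dimension one, $T$ to a line, and $X\cap T$ to a finite set.

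The section of $X$ is smooth at $z$, so exactly one of its components $Y$ passes through $z$. It is not a line, since a line in $X$ through $z$ lies in $T$. By (A), a polynomial of degree at most $C$ vanishes on the other components but not at $z$.

As $\deg Y\le C$, the Weil bound shows that $Y$ has at most $1.1p$ rational points. Consider those different from $z$. As long as two of the remaining points are not collinear with $z$, remove both with one hyperplane that misses $z$. The points left at the end lie on one line through $z$, so there are at most $C$ of them, and we remove them singly. Altogether $z$ is isolated in degree at most

$$\varepsilon p+(k-1)(p-1)+0.55p+2C<k(p-1),$$

a contradiction. So $X$ is a flat. It is rational, because it has more than $p^{k-1}$ rational points.

The function $wG$ is supported on $X$ and is orthogonal to all polynomials of degree less than $k(p-1)-\deg G$. By the duality of Reed–Muller codes [19], it is given on the rational points of $X$ by a polynomial of degree at most $\deg G\le\varepsilon p$. This polynomial is nonzero, so it has at most $\varepsilon p^k$ rational zeros. □

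## 3 Structure and Number of Bent Functions

We now apply these results to the graph of a bent function.

**Theorem 1.** *For every $n\ge1$ and $0<\varepsilon\le1/10$ there is $C=C(n,\varepsilon)$ with the following property. Let $p>C$ and let $f$ be a bent function mapping $\mathrm{GF}(p^n)$ to $\mathrm{GF}(p)$. Then $\mathrm{GF}(p^n)$ is a disjoint union $A_0\cup A_1\cup\dots\cup A_t$ with $|A_0|\le\varepsilon p^n$, and for each $i\ge1$ there is a variety $X_i\subset K^{n+1}$ defined over $\mathrm{GF}(p)$, of degree at most $C$ and dimension $k_i$, such that*

1. *$(x,f(x))\in X_i$ for all $x\in A_i$, and $|A_i|\ge p^{k_i}/C$;*
2. *$n/2\le k_i\le n$;*
3. *if $k_i=n/2$, then $A_i$ consists of at least $(1-\varepsilon)p^{n/2}$ points of a flat of dimension $n/2$, and $f$ agrees on $A_i$ with an affine function.*

*In particular, $t\le Cp^{\lfloor n/2\rfloor}$.*

*Proof.* We first check (5) for the indicator of $\Gamma_f$, using the divisibility that underlies Hou's bound [6]. Let $\pi=\omega-1$ and $\rho=n(p-1)/2$. For $v\in \mathrm{GF}(p)^{n+1}$, put $s(v)=\sum_{z\in\Gamma_f}\omega^{v\cdot z}$.

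If the last coordinate of $v$ is zero, then $s(v)$ is $0$ or $p^n$. Otherwise $s(v)$ is a Galois conjugate of a Walsh coefficient, so $s(v)\overline{s(v)}=p^n$. In $\mathbb Z[\omega]$ we have $(p)=(\pi)^{p-1}$, and the prime $(\pi)$ is fixed by complex conjugation. Hence $\pi^\rho$ divides every $s(v)$.

For a monomial $z^\alpha$ of degree $d<\rho$,

$$\sum_{z\in\Gamma_f}\ \prod_j(\omega^{z_j}-1)^{\alpha_j}\equiv\pi^{d}\sum_{z\in\Gamma_f}z^\alpha\pmod{\pi^{d+1}} .$$

The left side is an integer combination of the $s(v)$. So $\sum_{z\in\Gamma_f}z^\alpha=0$ in $\mathrm{GF}(p)$, which proves (5).

Apply Propositions 6 and 7 with $N=n+1$ and $S=\Gamma_f$. Let $A_i$ be the projection of $S_i$ to the domain, and let $A_0$ be the rest of the domain. This gives claim 1 and $k_i\ge n/2$. Since $|S_i|\le p^n<p^{n+1}/C$, we also have $k_i\le n$.

If $X_i$ differed from its Frobenius conjugate, its rational points would lie on both. By (A) and (B) there would be at most $C^2p^{k_i-1}$ of them, contrary to claim 1 for large $p$. So $X_i$ is defined over $\mathrm{GF}(p)$.

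If $k_i=n/2$, the projection of the rational flat $X_i$ has more than $p^{k_i-1}$ rational points. Thus $X_i$ is the graph of an affine function on a flat, and claim 3 follows. Finally, enlarge $C$ to cover the lower bounds on $p$. □

Say that $f$ has a *$C$-piece of dimension $k$* if some variety of dimension $k$ and degree at most $C$ contains at least $p^k/C$ points of $\Gamma_f$. The rational points of such a variety are the common rational zeros of a space of polynomials over $\mathrm{GF}(p)$ of degree at most $C$. So there are at most $p^{M^2}$ possible sets of rational points, where $M=\binom{\lfloor C\rfloor+n+1}{n+1}$.

From now on let $n\ge2$ and $m=\lfloor n/2\rfloor$. For any function $g:\mathrm{GF}(p)^m\to \mathrm{GF}(p)$, the Maiorana–McFarland construction [1] gives the bent function

$$f_g=x\cdot y+g(y)\quad(n\text{ even}),\qquad f_g=x\cdot y+g(y)+z^2\quad(n\text{ odd}),$$

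where $x,y\in \mathrm{GF}(p)^m$ and $z\in\mathrm{GF}(p)$. Let $\Phi_{y,c}$ be the part of the graph above a given $y$ when $g(y)=c$. These sets have $p^{n-m}$ points each and partition $\mathrm{GF}(p)^{n+1}$. The next proposition shows that the lower bound in claim 2 is sharp.

**Proposition 8.** *Fix $n$ and $C$, and choose $g$ uniformly at random. With probability tending to 1 as $p\to\infty$, the function $f_g$ has no $C$-piece of dimension greater than $\lceil n/2\rceil$.*

*Proof.* Let $X$ have degree at most $C$ and dimension $n-m+j$ with $j\ge1$. The variables $\xi_y=|X\cap\Phi_{y,g(y)}|/p^{n-m}$ are independent and lie in $[0,1]$. By (B), their sum $\xi$ has mean at most $Cp^{j-1}$, so $\exp(\xi)$ has mean at most $\exp(2Cp^{j-1})$. For large $p$, the probability that $\xi\ge p^j/C$ is therefore at most $\exp(-p/(2C))$. Sum this over $j$ and the at most $p^{M^2}$ sets of rational points. □

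Theorem 1 also shows that the functions $f_g$ account for the right order of magnitude if a graph only has to be located within a set of comparable size.

**Corollary 2.** *Fix $n\ge2$ and $0<\varepsilon\le1/10$. There is $C'$ such that, for large $p$, some family of at most $p^{C'p^m}$ subsets of $\mathrm{GF}(p)^{n+1}$, each of size at most $C'p^n$, has the following property: every bent function has all but $\varepsilon p^n$ points of its graph in one member. For any fixed $C'$ and large $p$, a family of sets of this size with this property has at least $p^{p^m/4}$ members.*

*Proof.* Take the sets of rational points of the unions $X_1\cup\dots\cup X_t$ in Theorem 1. Each has at most $\sum_iCp^{k_i}\le C^2p^n$ points, and there are at most $p^{M^2Cp^m}$ of them.

Conversely, let $|\Omega|\le C'p^n$. Call $(y,c)$ popular if $\Omega$ contains at least a quarter of $\Phi_{y,c}$. There are at most $4C'p^m$ popular pairs. If $\Omega$ contains half of the graph of $f_g$, then $(y,g(y))$ is popular for at least a third of all $y$. So $\Omega$ serves at most $2^{4C'p^m}p^{2p^m/3}$ of the $p^{p^m}$ functions $g$. □

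When there are no pieces of large dimension, both the exceptional set and the ambiguity can be removed from the count.

**Theorem 2.** *Let $n$ be even. There is $C_0=C_0(n)$ such that, for every $C\ge C_0$ and all large $p$, the set $\mathcal B$ of bent functions with no $C$-piece of dimension greater than $n/2$ satisfies*

$$\tfrac12\,p^{\,p^{n/2}}\le|\mathcal B|\le p^{\,3(n+1)(n+2)\,p^{n/2}} .$$

*Proof.* The lower bound follows from Proposition 8. For the upper bound, let $C_0$ be twice the constant of Proposition 6 for $N=n+1$ and $\varepsilon=1/10$.

Let $f,h\in\mathcal B$ have Hamming distance $d>0$. Let $w$ be the indicator of $\Gamma_h$ minus that of $\Gamma_f$. It satisfies (5), and its support has $2d$ points. Decompose this support by Propositions 6 and 7. At least half of each $S_i$ lies in one of the two graphs. By the definition of $\mathcal B$, every $X_i$ therefore has dimension $m=n/2$ and is a flat.

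On the rational points of $X_i$ we have $wG_i=H_i$ for a polynomial $H_i$ of degree at most $p/10$. Since $w=\pm1$ on $S_i$, the polynomial $H_i^2-G_i^2$ has at least $0.9p^m$ rational zeros on $X_i$. Its degree is at most $p/5$, so it vanishes on $X_i$. Thus $H_i=G_i$ or $H_i=-G_i$ on $X_i$, and $w$ is constant on $S_i$.

List the flats $X_i$ for which this constant is 1. There are at most $2d/p^m$ of them, and each is the graph of an affine function on a flat. They cover all but $d/5$ points of $\Gamma_h\setminus\Gamma_f$. Each has at most $|S_i|/9$ rational points outside $S_i$, so together they have at most $d/9$ rational points outside $\Gamma_h$. Overwriting $f$ by these affine functions, in the order listed, gives a function within distance $d/5+d/9<d/3$ of $h$.

Now let $h$ range over the ball of radius $r$ about $f$ in $\mathcal B$, giving $f$ itself the empty list. Two functions with the same list are within distance $2r/3$ of each other. There are fewer than $p^{(m+1)(n+1)}$ rational flats of dimension $m$. Hence the ball is covered by at most $p^{2(m+1)(n+1)r/p^m}$ balls of radius $2r/3$ with centres in $\mathcal B$.

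Start with $r=p^n$ and repeat until $r<1$. The radii sum to at most $3p^n$, so $|\mathcal B|\le p^{6(m+1)(n+1)p^m}$, as claimed. □

For $n=4$, Theorem 1 allows pieces of dimensions two, three and four. The graph of $f_g$ is a union of planes. That of $xy+g(y)+z_1^2+z_2^2$ is a union of three-dimensional quadrics. That of the binomial of [2] lies on a single hypersurface. Note also that the proof of Theorem 1 applies, with $N=n+s$, to vectorial bent functions from $\mathrm{GF}(p^n)$ to $\mathrm{GF}(p^s)$, and so to planar functions.
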